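\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\renewcommand{\AA}{{\mathbb A}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Ext}{Ext}
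\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{The minimal model program for contact log varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all elementary log contractions of a complex projective snc pair with a contact structure, including the birational ones. We then prove that every log minimal model program of such a pair preserves the contact structure, creates only cyclic quotient singularities, and terminates. It ends with an explicit weighted projective bundle, with a projectivized log tangent sheaf, or with the quotient of a punctured isolated symplectic singularity.
\end{abstract}

\noindent\textbf{\textit{Keywords: }}contact structure; simple normal crossing divisor; log contraction; flip; symplectic singularity

\section*{Introduction}

Let $(X,D)$ be a projective snc pair of dimension $2r+1\ge 3$. A \emph{contact structure} on $(X,D)$ is given by a divisor $L$ and a form $\theta\in H^0(X,\Omega^1_X(\log D)\otimes\cO_X(L))$ for which $\theta\wedge(d\theta)^r$ vanishes nowhere. In particular, $-(K_X+D)\sim(r+1)L$.

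For $D=0$, Kebekus, Peternell, Sommese and Wi\'sniewski \cite{KPSW} and Demailly \cite{Dem} proved that $X$ is either of the form $\PP(T_Y)$ or a Fano manifold with $b_2=1$. By the recent preprints \cite{OAI} and \cite{HLW} (see also \cite{Fu}), the latter are adjoint varieties.

The case $D\ne0$ was studied by A. Langer \cite{Lan}. By a theorem of Touzet \cite{Tou}, $K_X+D$ is not pseudoeffective, so there is an elementary log contraction $\varphi:X\to Y$. The main theorem of \cite{Lan} shows that $\varphi$ is a projective bundle of a special form, provided that $\dim Y>0$ and that $\varphi$ is not an isomorphism on $X\setminus D$. It does not cover contractions to a point or birational contractions, and it does not decide which of these bundles are contact. Moreover, a birational contraction can have a singular target, so the theorem cannot be iterated.

Our first result deals with all elementary log contractions. To state it, let $\cM=\bigoplus_{i=1}^s\cM_i$ be a sum of line bundles on an snc pair $(Y,B)$. Let $\cC$ be the extension of $T_Y(-\log B)$ by $\cO_Y^{\oplus s}$ whose sections are log vector fields together with a lift to a first order operator on each $\cM_i$. The action of $\cC$ on $\cM$ is a $\CC$-linear map $\cM\to\cC^*\otimes\cM$, and it induces
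$$\nabla:H^1(Y,\cM)\to\Ext^1(\cC,\cM).$$

\begin{Theorem}\label{main1}
Let $\varphi:X\to Y$ be any elementary log contraction of a contact projective snc pair $(X,D)$ of dimension $2r+1$. Then one of the following occurs:
\begin{enumerate}
\item $Y$ is a point, $D=0$ and $X$ is a contact Fano manifold with $b_2=1$.
\item $Y$ is smooth of dimension $r+1-s$ with $0\le s\le r+1$, and $X=\PP(\cE)$ for an extension
$$0\to\cM\to\cE\to\cC\to0$$
of class $\nabla\eta$, where $B$ and $\cM$ are as above and $\eta\in H^1(Y,\cM)$. We have $D=\varphi^{-1}(B)+\sum_i\PP(\cE/\cM_i)$, and the contact structure is the one attached to $\eta$ in Subsection \ref{standard}.
\item $\varphi$ is birational. There are $s\ge0$ and $q\ge1$ such that $\Exc(\varphi)$ is a $\PP^{r+s}$-bundle over a smooth, possibly disconnected $S\subset Y$ of dimension $d=r+1-s-q$. There are integers $a_1,\dots,a_q\ge1$ such that, \'etale locally on $Y$ along $S$, $\varphi$ is the product of $\AA^d$ and the contraction of the zero section in the total space of
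$$\cO_{\PP^{r+s}}(-a_1)\oplus\dots\oplus\cO_{\PP^{r+s}}(-a_q).$$
In this model $D$ consists of the $q$ coordinate subbundles of corank one, the preimages of $s$ coordinate hyperplanes of $\PP^{r+s}$, and the preimages of some coordinate hyperplanes of $\AA^d$.
\end{enumerate}
Conversely, all data $(Y,B,\cM,\eta)$ in (2) give contact pairs, and all types $(s;a_1,\dots,a_q)$ with $s+q\le r+1$ occur in (3).
\end{Theorem}

In particular, if $b_2(X)=1$ and $D\ne0$, then $(X,D)$ is $\PP^{2r+1}$ with $r+1$ coordinate hyperplanes.

To continue after a birational contraction we use \emph{quasi-smooth} contact pairs (Definition \ref{qs}). These are quotients of log symplectic snc pairs by $\Gm$, and they have cyclic quotient singularities. Among them are the \emph{standard pairs} of Subsection \ref{standard}. They are weighted versions of the bundles in case (2), with fibre $\PP(b_1,\dots,b_s,1,\dots,1)$. Our main result is a structure theorem for arbitrary contact pairs.

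\begin{Theorem}\label{main2}
Let $(X,D)$ be a contact projective snc pair of dimension $2r+1$. Then every $(K_X+D)$-minimal model program consists of quasi-smooth contact pairs and terminates with a Mori fibre space $(X',D')\to Y$. There is an isotropic closed subset $\Lambda\subset X'$ of dimension $\le r$ such that $X'\setminus\Lambda\to X$ is an open embedding of contact pairs. Moreover, one of the following occurs:
\begin{enumerate}
\item $Y$ is smooth and $(X',D')\to Y$ is a standard pair with $s\ge1$.
\item $Y$ has dimension $r+1$ and finitely many singular points, $D'$ is the preimage of an snc divisor $B\subset Y_{\rm reg}$, and $X'=\Proj_Y\bigoplus_{m\ge0}(\Sym^mT_Y(-\log B))^{**}$ with the Liouville contact structure.
\item $Y$ is a point, $D'=0$ and $X'=(M\setminus\{o\})/\Gm$, where $M$ is an affine cone with positive weights, smooth outside the vertex $o$ and with a symplectic singularity at $o$.
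\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{main3}
Assume in addition that $X$ is not rationally connected, or that $X\setminus D$ has a non-constant regular function. Then there is a birational map $X\dashrightarrow\PP(T_V)$ preserving the contact distributions, where $V$ is a smooth projective variety.
\end{Corollary}

Every standard pair occurs in case (1) of Theorem \ref{main2} (Proposition \ref{realization}), and singular $Y$ occur in case (2) by \cite[Example 7.6]{Lan}. One could hope that a suitable choice of the program always reduces case (3) to adjoint varieties. This is false in every dimension (Example \ref{platonic}). The same example shows that the bound $\dim\Lambda\le r$ is sharp. We do not determine exactly which isolated singularities appear in cases (2) and (3).

\medskip

The proofs are based on the variety $M=\Spec_Y\bigoplus_{m\in\ZZ}\varphi_*\cO_X(mL)$, which contains the symplectifications of both $X$ and its flip. Functions of positive weight vanish on the singular locus of $M$, while the symplectic form has weight one. We show that this forces the singular locus to be finite and disjoint from the boundary. Most of the structure of $\varphi$ can then be read off from the weights at smooth fixed points.

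\subsection*{Relation to other work}

In Theorem \ref{main1}(2) with $\dim Y>0$, the shape of $\cE$ is due to Langer. He also constructed the contact structure for split extensions from a log cotangent bundle, and gave one contact and one non-contact non-split example \cite[Section 6]{Lan}. Our standard pairs add weights to his construction and twist it as in \cite{BB}. For birational $\varphi$ he studied the induced contractions of strata, and he treated all contractions in dimension $3$ \cite[Section 5 and Appendix A]{Lan}. We use his main theorem in the proof of Theorem \ref{main1}, to exclude singular points of $M$. It is not used for Theorem \ref{main2}, and nothing here depends on \cite{OAI,HLW,Fu}.

The description of a flip by a $\ZZ$-graded algebra goes back to Reid and Thaddeus (see \cite{Th}). Cones over contact Fano manifolds and orbifolds were studied by Beauville \cite{Bea} and Namikawa \cite{Na2}. \'Smiech \cite{Sm} applied Kaledin's stratification to singular contact varieties with $L$ Cartier and $D=0$. Blow-ups of Legendrian submanifolds as log contact manifolds appear in the work of Neto \cite{Ne}. Our termination proof combines the counting of cycles from \cite[Theorem 5-1-15]{KMM} with a contact variant of Shokurov's difficulty.

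\medskip

The paper is organized as follows. Section 1 contains preliminaries, and in Section 2 we study the singularities of $M$. In Section 3 we classify Mori fibre spaces and describe birational contractions of smooth pairs. Section 4 proves termination and Theorem \ref{main2}. Section 5 contains examples.

\subsection*{Notation}

We work over $\CC$ and set $n=r+1$. We write $\PP(\cE)=\Proj\Sym\cE$, and $A(E;X,D)$ is the log discrepancy of a divisor $E$ over $X$. A function or form $\alpha$ on a $\Gm$-variety has \emph{weight} $m$ if $t^*\alpha=t^m\alpha$. The vector field generating the action is denoted by $\epsilon$. By Cartan's formula, a closed form $\alpha$ of weight one satisfies $\alpha=d(\iota_\epsilon\alpha)$. Given a log symplectic form $\omega$ and a log $1$-form $\alpha$, we define the log vector field $\xi_\alpha$ by $\iota_{\xi_\alpha}\omega=\alpha$.

\section{Preliminaries}

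In this section we introduce quasi-smooth contact pairs, recall the results we need, and prove three lemmas on forms of weight one.

\subsection{Quasi-smooth contact pairs}

\begin{Definition}\label{qs}
Let $X$ be a normal projective variety of dimension $2r+1$ with a reduced divisor $D$ and a $\QQ$-Cartier Weil divisor $L$. Set
$$p:P=\Spec_X\bigoplus_{m\in\ZZ}\cO_X(mL)\to X,\qquad D_P=p^{-1}(D).$$
We call $(X,D)$ a \emph{quasi-smooth contact pair} if $(P,D_P)$ is an snc pair equipped with a log symplectic form $\omega$ of weight one. A closed subset $\Lambda\subset X$ is \emph{isotropic} if $\dim\Lambda\le r$ and $\omega$ restricts to zero on the smooth locus of $p^{-1}(\Lambda\setminus D)$.
\end{Definition}

For smooth $X$ this is the same as a contact projective snc pair \cite[Corollary 3.12]{Lan}. In general $X=P/\Gm$, the stabilizers are finite, and the action is free exactly over $X_{\rm reg}$. So $(X,D)$ is locally the quotient of an snc pair by a cyclic group acting freely in codimension one. Hence $X$ is $\QQ$-factorial and klt, and $(X,D)$ is lc. The form $\omega^n$ gives $K_X+D\sim-nL$.

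An \emph{elementary log contraction} is the contraction $\varphi:X\to Y$ of a $(K_X+D)$-negative extremal ray. Since $(X,(1-\delta)D)$ is klt for $0<\delta\le1$, such contractions and their flips exist \cite{KM,BCHM}. If $\varphi$ is small, we write $\varphi^+:X^+\to Y$ for its flip. If $\varphi$ is divisorial, we set $X^+=Y$ and $\varphi^+={\rm id}$. In both cases $D^+$ and $L^+$ denote the pushforwards, $X^+$ is $\QQ$-factorial and $-L^+$ is $\varphi^+$-ample. By \cite[Lemma 3.38]{KM},
\begin{equation}\label{monotone}
A(E;X,D)\le A(E;X^+,D^+),
\end{equation}
with strict inequality if the centre of $E$ on $Y$ lies in $\varphi(\Exc(\varphi))$. A \emph{minimal model program} is any sequence of such steps, stopped when the chosen contraction is of fibre type.

\subsection{Known results}

\begin{Theorem}[{\cite[Corollary 4.12 and Theorem 0.1]{Lan}}]\label{Langer}
Let $(X,D)$ be a contact projective snc pair.
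\begin{enumerate}
\item $K_X+D$ is not pseudoeffective.
\item If an elementary log contraction $X\to Y$ is not an isomorphism on $X\setminus D$, then it is of fibre type and $Y$ is smooth.
\end{enumerate}
\end{Theorem}

A normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form that extends to a regular form on one, and hence on every, resolution \cite{Bea}.

\begin{Theorem}[{\cite[Theorem 6]{Na1}, \cite[Theorems 2.3 and 2.5]{Kal}}]\label{NK}
Let $M$ be a variety with rational Gorenstein singularities and a symplectic form on $M_{\rm reg}$.
\begin{enumerate}
\item $M$ has symplectic singularities.
\item Every irreducible component of the singular locus is a Poisson subvariety, and the induced bracket makes its normalization a variety with symplectic singularities.
\end{enumerate}
\end{Theorem}

\subsection{Forms of weight one}

In the next two lemmas $(M,\Delta)$ is an snc pair of dimension $2n$ with a $\Gm$-action and a log symplectic form $\omega$ of weight one.

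\begin{Lemma}\label{residue}
Let $G$ be a component of $\Delta$ and let $\rho=\res_G(\iota_\epsilon\omega)$, a function of weight one on $G$. Then $\xi_\alpha(\rho)=\res_G\alpha$ for every log $1$-form $\alpha$.
\end{Lemma}

\begin{proof}
Choose local coordinates adapted to $\Delta$ with $G=\{z=0\}$, and set $\partial=z\,\partial/\partial z$. Write $\iota_\epsilon\omega=g\,dz/z+\sum g_j\beta_j$, where the $\beta_j$ are the other coordinate log forms. Then $\omega=dg\wedge dz/z+\sum dg_j\wedge\beta_j$, so $\iota_\partial\omega\equiv-dg$ modulo $z\,\Omega^1_M(\log\Delta)$. Along $G$ we get $\res_G\alpha=\alpha(\partial)=\omega(\xi_\alpha,\partial)=\xi_\alpha(g)$. Finally, $g|_G=\rho$ and $\xi_\alpha$ is tangent to $G$.
\end{proof}

\begin{Lemma}\label{weights}
Assume that $M$ is affine, and let $x$ be a fixed point lying on exactly $k$ components of $\Delta$. Then there are homogeneous coordinates at $x$, the first $k$ of which define these components, with weights
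$$b_1,\dots,b_k;\quad\underbrace{1,\dots,1}_{k};\quad w_1,1-w_1,\dots,w_{n-k},1-w_{n-k},$$
where $b_i\in\ZZ$ and $w_j\ge1$. After shrinking $M/\!/\Gm$ around the image of $x$, they identify $(M,\Delta)$ with the base change of $\AA^{2n}$, with $k$ coordinate hyperplanes, along an \'etale map $M/\!/\Gm\to\AA^{2n}/\!/\Gm$.
\end{Lemma}

\begin{proof}
Choose homogeneous local equations $z_i$ of the components, and complete them by homogeneous functions $v_j$ to a coordinate system. The forms $dz_i/z_i$, which have weight $0$, and the $dv_j$ form a basis of the log cotangent space at $x$. Since $\omega$ is nondegenerate of weight one, the weights of this space split into $n$ pairs $\{w,1-w\}$. At least $k$ of them are $\{1,0\}$, and removing $k$ zeros leaves the weights of the $v_j$. The last assertion is Luna's fundamental lemma \cite{Lu}.
\end{proof}

\begin{Lemma}\label{vanishing}
Let $V$ be a smooth $\Gm$-variety in which $\lim_{t\to\infty}t\cdot v$ exists for every $v\in V$. Then every regular form of positive weight on $V$ is zero.
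\end{Lemma}

\begin{proof}
By Sumihiro's theorem $V$ is covered by finitely many invariant affine open sets $V_i$. A point whose limit lies in $V_i$ belongs to $V_i$, and all functions of positive weight on $V_i$ vanish at it. For some $i$ such points are dense. Then $\cO(V_i)$ has only weights $\le0$, and the same holds for forms on $V_i$.
\end{proof}

\section{The cone over a log contraction}\label{cone}

In this section $(X,D)$ is a quasi-smooth contact pair and $\varphi:X\to Y$ is an elementary log contraction. We construct the variety $M$, describe its singularities, and deduce that the class of quasi-smooth contact pairs is closed under birational steps.

\subsection{Construction}

Set $\cR_m=\varphi_*\cO_X(mL)$ and $\cR=\bigoplus_{m\in\ZZ}\cR_m=(\varphi p)_*\cO_P$. If $\varphi$ is of fibre type then $\cR_{<0}=0$. If $\varphi$ is birational then $\cR_m=\varphi^+_*\cO_{X^+}(mL^+)$ for $m\le0$. This is clear for small $\varphi$, and for divisorial $\varphi$ it holds because $\varphi^*L^+-L$ is effective and exceptional. As $L$ and $-L^+$ are ample over $Y$, the algebra $\cR$ is finitely generated. So
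$$\pi:M=\Spec_Y\cR\to Y$$
is a normal $\Gm$-variety with good quotient $Y$.

Let $N^-$ and $N^+$ be the zero sets of $\cR_{>0}$ and $\cR_{<0}$, respectively. Points of $N^-$ have a limit as $t\to\infty$, and points of $N^+$ have a limit as $t\to0$. The fixed locus $S=N^+\cap N^-$ embeds into $Y$, and $\pi^{-1}(S)=N^+\cup N^-$. A closed invariant subset that meets the fibre over a point of $S$ contains the fixed point of this fibre.

By ampleness $M\setminus N^-=P$. Over affine open subsets of $Y$ the varieties $M$ and $P$ have the same regular functions, so $N^-$ has codimension $\ge2$. We write $\Delta$ for the closure of $D_P$ in $M$.

If $\varphi$ is birational, then in the same way $M\setminus N^+=\Spec_{X^+}\bigoplus_{m\in\ZZ}\cO_{X^+}(mL^+)$. Hence $\varphi$ and $\varphi^+$ are isomorphisms over $Y\setminus S$. Conversely, over an open set where $\varphi$ is an isomorphism we have $M=P$, so there are no fixed points. Therefore
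\begin{equation}\label{loci}
\Exc(\varphi)=\varphi^{-1}(S)=(N^+\setminus S)/\Gm,\qquad\Lambda^+:=(\varphi^+)^{-1}(S)=(N^-\setminus S)/\Gm.
\end{equation}

\subsection{Singularities of the cone}

\begin{Theorem}\label{key}
The set $\Sigma$ of points at which $(M,\Delta)$ is not an snc pair is a finite subset of $S\setminus\Delta$. The form $\omega$ extends to a log symplectic form on $(M\setminus\Sigma,\Delta)$, and $M\setminus\Delta$ has symplectic singularities.
\end{Theorem}

\begin{proof}
The set $\Sigma$ is closed, invariant and contained in $N^-$. Since $N^-$ has codimension $\ge2$, the form $\omega$ extends to $M\setminus\Sigma$ and stays nondegenerate. The other assertions are local on $Y$, so we assume that $Y$ is affine.

\medskip
\emph{Step 1.} We show that $\Sigma\cap\Delta=\emptyset$. Let $G$ be a component of $D$, let $G_P=p^{-1}(G)$, and let $G_M$ be its closure.

Since $\varphi$ is elementary, $G-cL$ is numerically trivial over $Y$ for some $c\in\QQ$. By the contraction theorem, a multiple of it is the pullback of a Cartier divisor. The divisor $p^*L$ is principal. So, after shrinking $Y$, there is a function $f$ on $P$ with divisor $eG_P$ for some $e>0$. The log form $\alpha=df/(ef)$ has residue $1$ along $G_P$.

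Next we extend the function $\rho$ of Lemma \ref{residue} from $G_P$ to $M$. Functions of weight one fit into the exact sequence
$$0\to\cO_X(L-G)\to\cO_X(L)\to(p_*\cO_{G_P})_1\to0.$$
For small $\delta>0$ the pair $(X,(1-\delta)(D-G))$ is klt, and
$$(L-G)-\bigl(K_X+(1-\delta)(D-G)\bigr)\sim_\QQ(n+1)L+\delta(D-G)$$
is $\varphi$-ample. So $R^1\varphi_*\cO_X(L-G)=0$ by Kawamata--Viehweg vanishing for $\QQ$-Cartier Weil divisors \cite[Theorem 1-2-5 and Remark 1-2-6]{KMM}. Hence $\rho$ extends to a function $\tilde\rho$ of weight one on $M$.

The field $\xi_\alpha$ is a derivation of $\cO(P)=\cO(M)$ that preserves the ideal of each component of $\Delta$. Its local analytic flow on $M$ therefore preserves $\Sigma$. As $\tilde\rho$ vanishes on $\Sigma\subset N^-$, so does $\xi_\alpha(\tilde\rho)$. But by Lemma \ref{residue} this function equals $1$ on $G_P$, and hence on $G_M$. Thus $\Sigma\cap G_M=\emptyset$.

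\medskip
\emph{Step 2.} We show that $M\setminus\Delta$ has symplectic singularities. Its canonical sheaf is generated by $\omega^n$, and canonical singularities are rational. So by Theorem \ref{NK}(1) it suffices to prove that $\ord_E(\omega^n)\ge0$ for every divisor $E$ over $M$ with centre in $N^-$.

Since $\varphi$ is proper, the restriction of $\ord_E$ to $\CC(X)$ has a centre on $X$. Choose $m>0$ with $mL$ Cartier, and a section $f$ of $\cR_m$ whose non-vanishing locus $X_f$ contains the generic point of this centre. Then $\ord_Ef>0$, because $f$ vanishes on $N^-$. The map
$$(p,f):p^{-1}(X_f)\to X_f\times\Gm$$
is finite and \'etale in codimension one. The form $f^{-n}(\omega^n)^{\otimes m}$ has weight zero, so it is the pullback of a generator of the $m$-th log canonical sheaf of the lc pair
$$(X_f\times\AA^1,\ D\times\AA^1+X_f\times\{0\}).$$
The valuation $\ord_E$ has a centre on $X_f\times\AA^1$. Hence this form has a pole of order at most $m$ along $E$. It follows that $m\ord_E(\omega^n)\ge n\ord_Ef-m>-m$, as required.

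\medskip
\emph{Step 3.} By Step 1, $\Sigma$ is the singular locus of $M\setminus\Delta$. Let $V$ be an equivariant resolution of one of its components. The Poisson bracket has weight $-1$. So by Theorem \ref{NK}(2), $V$ carries a regular, generically nondegenerate $2$-form of weight one. Since $V$ is proper over $N^-$, all its points have limits as $t\to\infty$. By Lemma \ref{vanishing} the form is zero, so $V$ is a point. Thus $\Sigma$ is finite, and therefore consists of fixed points.
\end{proof}

\begin{Corollary}\label{closed}
If $\varphi$ is birational, then $(X^+,D^+)$ is a quasi-smooth contact pair, $\Lambda^+$ is isotropic, and $X^+\setminus\Lambda^+\to X$ is an open embedding of contact pairs.
\end{Corollary}

\begin{proof}
The open set $M\setminus N^+$ does not meet $\Sigma$, which gives the first assertion. The last one follows from (\ref{loci}). It remains to show that every component $N$ of $N^-$ has dimension $\le n$, and that $\omega$ vanishes on the smooth locus of $N\setminus\Delta$. We can assume that $\dim N>0$.

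Suppose that $N$ contains a fixed point $x\notin\Sigma$. In the coordinates of Lemma \ref{weights}, $N$ is defined by the coordinates of positive weight, and there are at least $n$ of these. If $N\not\subset\Delta$, then $\omega|_N$ is a log form of weight one in coordinates of weights $\le0$, so it vanishes.

Otherwise all fixed points of $N$ lie in $\Sigma$, and then $N\cap\Delta=\emptyset$. Since $M\setminus\Delta$ has isolated symplectic singularities, $\omega$ induces a regular form on an equivariant resolution of $N$. This form is zero by Lemma \ref{vanishing}. So $N\setminus\Sigma$ is isotropic in a symplectic manifold, and $\dim N\le n$.
\end{proof}

\section{Log contractions of contact pairs}

In this section we construct the standard pairs and classify contractions of fibre type. We then prove Theorem \ref{main1}.

\subsection{Standard pairs}\label{standard}

Fix $0\le s\le n$, a projective snc pair $(Y,B)$ of dimension $n-s$, line bundles $\cM_1,\dots,\cM_s$ on $Y$, positive integers $b_1,\dots,b_s$, and a class
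$$\eta\in H^1\Bigl(Y,\bigoplus_{b_i=1}\cM_i\Bigr).$$
Let $Z=\Spec_Y\Sym(\bigoplus\cM_i)$, with $\cM_i$ in weight $b_i$. Let $B_Z$ be the sum of the preimage of $B$ and the $s$ coordinate divisors. The total space $T$ of $\Omega^1_Z(\log B_Z)$ carries the Liouville form $\lambda$. We let $\Gm$ act on $T$ by the cotangent lift composed with scaling of the fibres, so that $\lambda$ has weight one.

Locally on $Y$, choose generators $z_i$ of $\cM_i$ and set $\alpha_i=dz_i/z_i$ for $i\le s$. Let $\alpha_{s+1},\dots,\alpha_n$ be a basis of $\Omega^1_Y(\log B)$ consisting of closed forms. Then
\begin{equation}\label{local}
T=\Spec\cO_Y[z_1,\dots,z_s,u_1,\dots,u_n],\qquad\lambda=\sum u_i\alpha_i,
\end{equation}
where the $u_i$ have weight one.

Represent $\eta$ by a \v Cech cocycle $(h_{ab})$. The $h_{ab}$ are functions of weight one on open subsets of $Z$. So translation by $dh_{ab}$ is an equivariant automorphism of $T$ over the corresponding open subset of $Y$, and it preserves $d\lambda$. Regluing $T$ by these translations gives a variety $T_\eta\to Z$ with a form $\omega$ of weight one, log symplectic with respect to the preimage of $B_Z$. Cohomologous cocycles give isomorphic results.

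The fixed locus of $T_\eta$ is $Y$, and the action is free outside a subset of codimension $\ge n\ge2$. Hence $X=(T_\eta\setminus Y)/\Gm$, with the induced boundary, is a quasi-smooth contact pair. We call it a \emph{standard pair}. It is a bundle over $Y$ with fibre $\PP(b_1,\dots,b_s,1^n)$, and $X\to Y$ is an elementary log contraction.

Assume that all $b_i=1$. Then $X=\PP(\cE)$, where $\cE$ is the bundle of functions of weight one on $T_\eta$. It contains $\cM$, and the quotient is the bundle of invariant log vector fields on $Z$, which is $\cC$. Translation by $dh_{ab}$ changes the function given by $v\in\cC$ by $v(h_{ab})$. So, with a suitable sign convention, the extension class of $\cE$ is $\nabla\eta$. These are exactly the pairs in Theorem \ref{main1}(2).

\subsection{Contractions of fibre type}

\begin{Theorem}\label{fibre}
Every elementary log contraction of fibre type of a quasi-smooth contact pair is as in one of the cases (1)--(3) of Theorem \ref{main2}.
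\end{Theorem}

\begin{proof}
We use the notation of Section \ref{cone}. Now $\cR_{<0}=0$ and $S=Y$. If $Y=\Sigma$, then $Y$ is a point. Every component of $\Delta$ would contain this point, so $\Delta=0$ and we are in case (3). From now on assume that $Y^\circ=Y\setminus\Sigma$ is non-empty.

\medskip
\emph{Step 1.} At a point of $Y^\circ$ all weights in Lemma \ref{weights} are non-negative, so $w_j=1$ and $b_i\ge0$. The components of $\Delta$ with $b_i>0$ are those containing $Y$. Call them $\Delta_1,\dots,\Delta_s$. The others are preimages of the components of an snc divisor $B\subset Y^\circ$. We have $\dim Y=n-s$, and locally on $Y^\circ$
$$\cR=\cO_Y[z_1,\dots,z_s,u_1,\dots,u_n],$$
where $z_i$ has weight $b_i$ and defines $\Delta_i$, and the $u_j$ have weight one. The weight $b_i$ part of the ideal of $\Delta_i$ is a line bundle $\cM_i$, locally generated by $z_i$. These data define $(Z,B_Z)$ over $Y^\circ$ and a smooth map $\pi^{-1}(Y^\circ)\to Z$, under which $\Delta$ is the preimage of $B_Z$.

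\medskip
\emph{Step 2.} Take local forms $\alpha_1,\dots,\alpha_n$ as in Subsection \ref{standard}, and set $\xi_i=\xi_{\alpha_i}$. These fields have weight $-1$. So the functions $\alpha_j(\xi_i)$ lie in $\cR_{-1}=0$, and the $\xi_i$ form a basis of $T_{M/Z}$. The invertible matrix $(\xi_i(u_j))$ has entries in $\cR_0=\cO_Y$. After an $\cO_Y$-linear change of the $u_j$ we can therefore assume that $\xi_i=\partial/\partial u_i$.

The form $\beta=\omega-\sum du_i\wedge\alpha_i$ is closed and $\iota_{\xi_i}\beta=0$ for all $i$, so it comes from $Z$. It has weight one, so $\beta=d(\iota_\epsilon\beta)=d(\sum g_i\alpha_i)$ for functions $g_i$ of weight one on $Z$. Replacing $u_i$ by $u_i+g_i$, we get $\omega=d(\sum u_i\alpha_i)$. By (\ref{local}), this identifies $M$ with $T$ locally on $Y^\circ$.

Let $\lambda_a$ and $\lambda_b$ be the Liouville forms of two such identifications. Their difference is closed of weight one, so it equals $dh_{ab}$ for a unique function $h_{ab}$ of weight one. Since $dh_{ab}$ is a combination of the $\alpha_i$, the function $h_{ab}$ comes from $Z$. Thus $(h_{ab})$ is a cocycle with values in $\bigoplus_{b_i=1}\cM_i$, and $\pi^{-1}(Y^\circ)\simeq T_\eta$ for its class $\eta$.

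\medskip
\emph{Step 3.} If $s\ge1$, then $Y\subset\Delta$, so $\Sigma=\emptyset$ and we are in case (1). If $s=0$, then $\cR=\Sym T_Y(-\log B)$ over $Y^\circ$. The set $\varphi^{-1}(\Sigma)$ contains no divisor. Indeed, such a divisor would be numerically trivial over $Y$, so a multiple of it would be the pullback of an effective Cartier divisor, whereas $\dim Y\ge2$. So the sheaves $\cR_m$ are reflexive and we are in case (2).
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Now $X$ is smooth, so $\Gm$ acts freely on $P$. At a fixed point outside $\Sigma$, a coordinate of weight $w>0$ gives an orbit in $P$ with stabilizer $\mu_w$. Hence \emph{all positive weights in Lemma \ref{weights} are equal to $1$}.

Assume that $\varphi$ is of fibre type, and apply Theorem \ref{fibre}. In its first case all $b_i=1$. In its second case $Y$ is smooth by Theorem \ref{Langer}(2), so $X=\PP(T_Y(-\log B))$. Both give case (2) of Theorem \ref{main1}. The third case gives case (1).

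Assume that $\varphi$ is birational. Then $\Exc(\varphi)\subset D$ by Theorem \ref{Langer}(2). By (\ref{loci}), $\Delta$ meets the fibre of $\pi$ over each point of $S$. So $S\subset\Delta$ and $\Sigma=\emptyset$. At $x\in S$ we have $w_j=1$ and $b_i\le1$. Let $s$ be the number of $b_i$ equal to $1$, and let $-a_1,\dots,-a_q$ be the negative ones. The weights at $x$ are then
$$\underbrace{1,\dots,1}_{n+s},\quad-a_1,\dots,-a_q,\quad\underbrace{0,\dots,0}_{n-s-q},$$
and $q\ge1$ because $\varphi$ is birational. Remove from this representation the zero set of the coordinates of weight one, and divide by $\Gm$. The result is the model in case (3), so the local description follows from Lemma \ref{weights}.

The divisor $L$ restricts to a hyperplane on each non-trivial fibre, so $\Exc(\varphi)\to S$ is a projective bundle. The lines in these fibres all have the same numerical class. The non-zero $b_i$ are the non-zero degrees of the components of $D$ on this class, so they do not depend on $x$.

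The converse for case (2) was proved in Subsection \ref{standard}. For case (3) see Example \ref{types}. \qed

\section{The minimal model program}

In this section we prove termination and deduce Theorem \ref{main2} and Corollary \ref{main3}.

\subsection{Blowing up Legendrian subvarieties}

\begin{Lemma}\label{blowup}
Let $(X,D)$ be a quasi-smooth contact pair and let $X^\circ\subset X\setminus D$ be open. Let $\Lambda\subset X^\circ$ be a closed subvariety such that $p^{-1}(\Lambda)$ is smooth and Lagrangian, with constant stabilizer $\mu_m$. Let $W$ be the quotient by $\Gm$ of the blow-up of $p^{-1}(X^\circ)$ along $p^{-1}(\Lambda)$, and let $E\subset W$ be the exceptional divisor. Then near $E$ the pair $(W,E)$ is snc, the contact structure extends to it, and $A(E;X,D)=n/m$.
\end{Lemma}

\begin{proof}
Near a point of $\Lambda$ choose an invertible function $f$ of weight $m$ on $P$, and set $U=\{f=1\}$. Locally $X=U/\mu_m$, and $\theta=(\iota_\epsilon\omega)|_U$ is a contact form of $\mu_m$-weight one. It restricts to zero on $\Lambda_U=U\cap p^{-1}(\Lambda)$.

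The group $\mu_m$ acts trivially on the tangent bundle of $p^{-1}(\Lambda)$, and $\omega$ identifies this bundle with the conormal bundle. So $\Lambda_U$ is locally defined by functions $y_1,\dots,y_n$ of $\mu_m$-weight one, and $\theta\in\sum\cO_U\,dy_j+\sum y_j\Omega^1_U$.

Consider the chart of the blow-up of $U$ in which $y_j$ defines the exceptional divisor. There $\theta'=\theta/y_j$ is an invariant log form. The form
$$\theta'\wedge(d\theta')^r=y_j^{-n}\,\theta\wedge(d\theta)^r$$
generates the log canonical bundle, because $\Lambda_U$ has codimension $n$. The group $\mu_m$ fixes the exceptional divisor pointwise. So near this divisor the quotient $W$ is smooth, the quotient map has ramification index $m$, and $\theta'$ descends to a contact form on $(W,E)$. The log discrepancy is $n$ over $U$, hence $n/m$ over $X$.
\end{proof}

\subsection{Termination}

For a projective variety $V$, let $\gamma_k(V)$ be the dimension of the subspace of $H_{2k}(V,\QQ)$ spanned by algebraic cycles. Let $V\to V_0\leftarrow V^+$ be surjective maps of projective varieties. Assume that the second one is an isomorphism outside a closed subset of $V_0$ whose preimage has dimension $<k$. The exact sequence of Borel--Moore homology and surjectivity of the pushforward of cycles give
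\begin{equation}\label{cycles}
\gamma_k(V^+)=\gamma_k(V_0)\le\gamma_k(V).
\end{equation}
The inequality is strict if some $k$-dimensional subvariety of $V$ has image of smaller dimension.

\begin{Proposition}\label{termination}
Every minimal model program of a contact projective snc pair $(X,D)$ is finite.
\end{Proposition}

\begin{proof}
Suppose that $(X_i,D_i)$, $i\ge0$, is an infinite program with contractions $\varphi_i$. By Corollary \ref{closed} all these pairs are quasi-smooth contact pairs, and the sets $\Lambda_i^+\subset X_{i+1}$ have dimension $\le r$. Divisorial contractions lower the Picard number, so for $i\gg0$ all steps are flips.

\medskip
\emph{Step 1.} Apply (\ref{cycles}) with $k=r+1$ to each flip. The number $\gamma_{r+1}(X_i)$ does not increase, and it drops if $\dim\Exc(\varphi_i)\ge r+1$. So $\dim\Exc(\varphi_i)\le r$ for $i\gg0$.

\medskip
\emph{Step 2.} Consider such a flip and its cone $M$. Let $G$ be a component of $D_i$, with corresponding divisors $G_M\subset M$ and $G^+\subset X_{i+1}$. If $G_M\cap S=\emptyset$, then $G_M$ is disjoint from $\pi^{-1}(S)$, and the flip is an isomorphism near $G$ and $G^+$.

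Suppose that $x\in G_M\cap S$, and use Lemma \ref{weights} at $x$. There $N^+$ is not contained in $S$, and it has dimension at least $n+\#\{j:b_j\ge0\}$. By Step 1 and (\ref{loci}), all $b_j$ are negative. So near $x$ the set $N^+$ has dimension $n$ and lies in $G_M$, while $N^-\cap G_M$ has dimension $n-1$. Every component of $N^-\cap G_M$ contains such a point $x$. Hence $G$ contains an $r$-dimensional component of $\Exc(\varphi_i)$, and $\dim(G^+\cap\Lambda_i^+)<r$. Applying (\ref{cycles}) to $G\to\varphi_i(G)\leftarrow G^+$ gives $\gamma_r(G^+)<\gamma_r(G)$.

So there is $i_0$ such that for $i\ge i_0$ the $i$-th step is a flip, $\dim\Exc(\varphi_i)\le r$, and both $\Exc(\varphi_i)$ and $\Lambda_i^+$ are disjoint from the boundary.

\medskip
\emph{Step 3.} Let $i\ge i_0$. Since $X_i$ is $\QQ$-factorial, the graph of the flip contains a divisor exceptional over $X_i$ (cf.\ \cite[Lemma 5-1-17]{KMM}). This divisor has dimension $2r$ and lies in $\Exc(\varphi_i)\times\Lambda_i^+$. So the isotropic set $\Lambda_i^+$ has a component of dimension $r$. Lemma \ref{blowup}, applied at its general point, gives a divisor $E_i$ and a positive integer $m_i$. By (\ref{monotone}),
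\begin{equation}\label{increase}
A(E_i;X,D)\le A(E_i;X_i,D_i)<A(E_i;X_{i+1},D_{i+1})=n/m_i.
\end{equation}
Let $\theta'$ be a log contact form at the generic point of $E_i$, and let $\theta$ be a local contact form of $(X,D)$ at the generic point of the centre of $E_i$. They define the same distribution, so $\theta=g\theta'$ for a rational function $g$. Then $\theta\wedge(d\theta)^r=g^n\theta'\wedge(d\theta')^r$, which means that $A(E_i;X,D)=n\ord_{E_i}g$. This multiple of $n$ is non-negative and smaller than $n$. So $A(E_i;X,D)=0$.

\medskip
\emph{Step 4.} By Step 2 the centre of $E_i$ on $X_{i_0}$ is not contained in $D_{i_0}$. Hence
$$A(E_i;X_{i_0},0)=A(E_i;X_{i_0},D_{i_0})\le n.$$
Since $X_{i_0}$ is klt, there is $c>0$ such that $A(E;X_{i_0},0)\ge c\ord_ED$ for all divisors $E$. Indeed, it suffices to arrange this for the finitely many relevant divisors on a common log resolution of $X_{i_0}$ and $(X,D)$. So the numbers $\ord_{E_i}D$ are bounded.

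Divisors of log discrepancy zero over the snc pair $(X,D)$ are monomial valuations at its strata, and $\ord_ED$ is the sum of the weights. Thus the $E_i$ form a finite set, and one divisor equals $E_i$ for infinitely many $i$. By (\ref{monotone}) and (\ref{increase}), the positive integers $m_i$ strictly decrease along these indices. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Theorem \ref{Langer}(1) and (\ref{monotone}), no divisor $K_{X_i}+D_i$ is nef. So by Proposition \ref{termination} the program ends with a contraction of fibre type. Corollary \ref{closed} and Theorem \ref{fibre} describe the pairs $(X_i,D_i)$ and this contraction.

Set $\Lambda_0=\emptyset$, and let $\Lambda_{i+1}$ be the union of $\Lambda_i^+$ and the image of $\Lambda_i\setminus\Exc(\varphi_i)$. By Corollary \ref{closed} and induction, $\Lambda_i$ is closed and isotropic, and $X_i\setminus\Lambda_i\to X$ is an open embedding of contact pairs.
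\end{proof}

\begin{proof}[Proof of Corollary \ref{main3}]
In case (3) of Theorem \ref{main2}, $X'$ is a klt Fano variety, so it is rationally connected by \cite{Zh}. Moreover, $X\setminus D$ contains $X'\setminus\Lambda$, which has only constant regular functions. So this case is excluded.

In the other cases, over an open subset of $Y$ the cone is given by (\ref{local}). The functions $z_i'=z_i/u_i^{b_i}$ have weight zero, and
$$\omega=d\Bigl(\sum_{i\le s}u_i\frac{dz_i'}{z_i'}+\sum_{i>s}u_i\alpha_i\Bigr).$$
So the cone is equivariantly and symplectically birational to the cotangent bundle of $Y_{\rm reg}\times\Gm^s$, with $\Gm$ scaling the fibres. We take for $V$ a resolution of $Y\times\PP^s$.
\end{proof}

\section{Constructions of contact snc pairs}

In this section we realize all types of birational contractions and all standard pairs. We also show that case (3) of Theorem \ref{main2} cannot be reduced to smooth varieties.

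\begin{Example}\label{types}
Fix a type $(s;a_1,\dots,a_q)$ and set $a_j=0$ for $q<j\le n-s$. Let
$$P=(\AA^{n+s}\setminus\{0\})\times(\PP^1)^{n-s}.$$
Give weight one to the coordinates $u_1,\dots,u_n,z_1,\dots,z_s$ of the first factor, and weight $-a_j$ to the affine coordinate $z_{s+j}$ of the $j$-th line. The form $\omega=\sum_{i=1}^ndu_i\wedge dz_i/z_i$ is log symplectic of weight one, and the action is free. So $X=P/\Gm$ is a contact projective snc pair.

The divisors $F_j=\{z_{s+j}=\infty\}$ and $G_j=\{z_{s+j}=0\}$ satisfy $F_j\sim G_j+a_jL$. Hence $L,F_1,\dots,F_{n-s}$ is a basis of $N^1(X)$ consisting of nef divisors. The dual basis consists of a line $C$ in $\bigcap G_j\simeq\PP^{r+s}$ and of the $n-s$ rulings. So $C$ spans an extremal ray with $L\cdot C=1$. Since $G_j\cdot C=-a_j$, $F_j\cdot C=0$ and $\{z_i=0\}\cdot C=1$ for $i\le s$, its contraction has the given type.
\end{Example}

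\begin{Proposition}\label{realization}
Every standard pair $(X',D')\to Y$ is the result of a minimal model program of some contact projective snc pair.
\end{Proposition}

\begin{proof}
We can assume that some $b_i\ge2$. Let $I$ be the ideal sheaf on $P=T_\eta\setminus Y$ generated by $\cR_1$. In the coordinates (\ref{local}) it is generated by the $u_j$ and by the $z_i$ with $b_i=1$. Its zero set contains no stratum of the boundary, and the action is free outside it. Blow up $I$, add the exceptional divisor to the boundary, and let $W\to X'$ be the quotient by $\Gm$.

Consider the chart in which one of these generators, say $e$, defines the exceptional divisor. There all coordinates of non-zero weight are equations of boundary components. So $W$ is toroidal, and its log forms are the invariant log forms annihilated by $\iota_\epsilon$. One such form is
$$\theta'=e^{-1}\iota_\epsilon\omega=\sum_j\frac{u_j}{e}\,\alpha_j-\sum_{i\le s}b_i\frac{du_i}{e}.$$
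The form $e^{-n}\omega^n$ is a constant multiple of $e^{-n}du_1\wedge\dots\wedge du_n\wedge\alpha_1\wedge\dots\wedge\alpha_n$, which generates the log canonical bundle of the chart. Since $n\,\theta'\wedge(d\theta')^r=\iota_\epsilon(e^{-n}\omega^n)$, the form $\theta'$ is contact.

Take a projective toroidal resolution $(X,D)$ of $W$ that is an isomorphism over the snc locus \cite{KKMS}. It is log \'etale, so $(X,D)$ is a contact snc pair. The exceptional divisors of $f:X\to X'$ lie in $D$, and their centres are not lc centres of $(X',D')$. Thus $K_X+D=f^*(K_{X'}+D')+F$, where $F$ is exceptional and contains every exceptional divisor with positive coefficient.

A minimal model program over $X'$ terminates by Proposition \ref{termination}. By the negativity lemma it contracts $F$. Its result is then small over the $\QQ$-factorial variety $X'$, and hence equal to $X'$.
\end{proof}

\begin{Example}[\emph{A pair all of whose programs end with a singular Fano variety}]\label{platonic}
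Let $\Gamma\subset{\rm SL}_2(\CC)$ be a finite non-cyclic group and set $\bar\Gamma=\Gamma/\{\pm1\}$. Equip $V=\CC^2\otimes\CC^n$ with the product of the determinant and a nondegenerate symmetric form. Then $\Gamma$ acts freely and symplectically on $V\setminus\{0\}$. The action of $\Gm/\{\pm1\}$ on $(V\setminus\{0\})/\Gamma$ makes $X'=\PP^{2r+1}/\bar\Gamma$ a quasi-smooth contact pair with $D'=0$.

The points $\ell\in\PP^1$ with non-trivial stabilizer in $\bar\Gamma$ form three orbits $O_1,O_2,O_3$, each with at least two elements. The points of $\PP^{2r+1}$ with non-trivial stabilizer form the disjoint Legendrian subspaces $\Lambda_\ell$ given by $\ell\otimes\CC^n$, for $\ell$ in these orbits.

For $J\subset\{1,2,3\}$ let $W_J$ be the blow-up of $\PP^{2r+1}$ along the $\Lambda_\ell$ with $\ell\in\bigcup_{j\in J}O_j$, and let $E_\ell$ be the exceptional divisors. Set $X_J=W_J/\bar\Gamma$, and let $D_J$ be the image of $\sum E_\ell$. By Lemma \ref{blowup}, for $J=\{1,2,3\}$ we get a contact projective snc pair $(X,D)$.

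Let $H$ be the hyperplane class. The nef classes $H$ and $\sum_{\ell\in O_j}(H-E_\ell)$, $j\in J$, form a basis of $N^1(X_J)=N^1(W_J)^{\bar\Gamma}$. The dual basis is given by the strict transform $C$ of a line $\CC^2\otimes v$ and by lines $e_j$ in fibres of $E_\ell\to\Lambda_\ell$, $\ell\in O_j$. So these curves span the Mori cone of $X_J$.

The pullback of $-(K_{X_J}+D_J)$ to $W_J$ is $n(2H-\sum E_\ell)$. Its degree on $C$ is $n(2-\sum_{j\in J}|O_j|)$, which is $\le0$ for $J\ne\emptyset$. Hence for $J\ne\emptyset$ the only elementary log contractions are the maps $X_J\to X_{J\setminus\{j\}}$. So every minimal model program of $(X,D)$ ends with $\PP^{2r+1}/\bar\Gamma$, whose singular locus has dimension $r$.
\end{Example}

\end{document}
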